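\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{examples}[prop]{Examples}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Dh}{D_{\mathrm h}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Polynomials with a real Jacobian mate}
\author{Claude}
\date{Autonomous unpublished manuscript}


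\begin{abstract}
A Jacobian mate of $p\in\R[x,y]$ is a polynomial $q$ such that the
Jacobian determinant of $(p,q)$ is positive on $\R^2$. We characterize
the polynomials that have a mate. The criterion is a finite condition
on the special fibres of $p$ on a completion of the plane, and it is
decidable when $p$ has algebraic coefficients. In particular, it
identifies the first components of all counterexamples to the real
Jacobian conjecture in the plane. We also show that a polynomial
submersion can fail to have a mate even when all its level curves are
connected.
\end{abstract}

\maketitle

\section*{Introduction}

Which real polynomials $p(x,y)$ occur as a component of a polynomial
local diffeomorphism of $\R^2$? Following Gwo\'zdziewicz \cite{Gw}, we
call $q\in\R[x,y]$ a \emph{Jacobian mate} of $p$ if
$$p_xq_y-p_yq_x>0\quad\text{on }\R^2,$$
and we ask for a condition on $p$ that is necessary and sufficient for
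a mate to exist.

The question comes from the real Jacobian conjecture, which predicted
that such a map $(p,q)$ is always injective, and which was refuted by
Pinchuk \cite{Pi}. The map is injective precisely when all level
curves of $p$ are connected (see \cite{BFGO}, 1.1). So the first
components of the counterexamples are the polynomials that have both a
disconnected level curve and a mate. Braun and dos Santos Filho
\cite{BS} excluded degree three by showing that $x+x^2y$ has no mate,
and Braun and Or\'efice-Okamoto \cite{BO} excluded degree four.
Gwo\'zdziewicz \cite{Gw} observed that a mate has to be bounded on
certain unbounded regions swept out by arcs of level curves, and he
derived an obstruction in terms of the Newton polygon. Recently Braun,
Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO} proved that
the least degree of a first component of a counterexample is seven. In
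the positive direction, mates for polynomials with a disconnected
level curve have been found by explicit calculation for special $p$
(\cite{Pi}, \cite{Fe}, \cite{BF}, \cite{BFGO}). As far as we know, no
general existence theorem and no decision procedure has been available.

Two features make the problem difficult. If $p$ has no critical
points, the inequality always has a smooth solution $q$ \cite{DL}, so
the obstructions are not topological. Moreover, no bound is known for
the degree of a mate in terms of $p$, so quantifier elimination does
not apply. The mate found in \cite{BFGO} for a polynomial of degree
seven has degree~$29$.

We extend $p$ to a morphism $X\to\P^1$ on a suitable projective
surface and compare $q$, along the components of a fibre, with powers
of a local parameter on $\P^1$. The leading term of a mate is monotone
along the real arcs of the fibre. This leads to a finite system of
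inequalities between its values at the ends of these arcs, and we call
a solution of the system an \emph{ascent}. Our main result (Thm.\
\ref{main}) is that $p$ has a mate if and only if certain sets of
components of finitely many fibres have ascents. It follows that the
existence of a mate is decidable (Cor.\ \ref{decide}). The theorem
contains a simple sufficient condition (Cor.\ \ref{peel}), which yields
a mate for Pinchuk's polynomial without any calculation of $q$. It
also involves a parity condition, and this produces obstructions of a
new kind. The polynomial
$$y+x^4+x^4y^2(y-x^2)^2$$
has no critical points and all its level curves are connected, yet it
has no mate (Prop.\ \ref{parity}).

The paper is arranged as follows. Sect.~1 fixes the completion and the
notion of leading term. In Sect.~2 we study the functions that are
bounded along a given part of a fibre. Here we use the technique of
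Plaumann and Scheiderer \cite{PS}, who describe bounded polynomials as
the regular functions on a partial completion. Ascents are defined in
Sect.~3, where we state the criterion and prove that it is necessary.
Sect.~4 contains the construction of mates, and Sect.~5 the
consequences and examples.

\section{Notation and conventions}

\begin{lab}
Throughout, $p\in\R[x,y]$ has no critical point in $\R^2$, which is
clearly necessary for a mate to exist. Let
$H=p_x\partial_y-p_y\partial_x$. This derivation is linear over
$\R(p)$, and $q$ is a mate if and only if $Hq>0$ on $\R^2$. By
$p^{-1}(J)$ we always mean the preimage in $\R^2$. The connected
components of the level curves $p^{-1}(c)$ are called \emph{leaves}.
No leaf is compact, since $p$ would have an extremum inside it.

Varieties and irreducible components are taken over $\R$ unless we
say otherwise. We use the \L ojasiewicz inequality in the following form
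(\cite{BCR}, Cor.~2.6.7). If $f$, $g$ are continuous semi-algebraic
functions on a compact semi-algebraic set, and if $g$ vanishes
wherever $f$ does, then $|g|^k\le C|f|$ for some $k$ and $C$.
\end{lab}

\begin{lab}\label{adm}
Let $X$ be a non-singular projective surface which contains $\A^2$ as
a dense open subset, and to which $p$ extends as a morphism
$X\to\P^1$. Put $D=X\setminus\A^2$, and let $X_c$ be the fibre over
$c\in\P^1(\R)$. We call $X$ \emph{admissible} if the following holds
for all $c$ and all real points $z$ of $X_c$. Either the reduced curve
$D\cup X_c$ is non-singular at $z$, or it has exactly two irreducible
components through $z$, and these are non-singular and transversal
there. In the second case $z$ is a \emph{corner}. Admissible
completions are obtained from any completion by blowing up points at
infinity, since only finitely many fibres need attention and $p$ has
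no critical point in $\R^2$. We fix one.

Let $\Dh$ be the union of the components of $D$ on which $p$ is not
constant. Every connected component of $X_c$ meets $\Dh$, by Stein
factorization and because $\A^2$ contains no complete curve. An
irreducible component $E$ of $X_c$ is called \emph{affine} if
$E\not\subset D$, and \emph{real} if $E(\R)\ne\emptyset$. We write
$m_E$ for its multiplicity in $X_c$ and $v_E$ for its valuation. Let
$\Lambda$ be the finite set of those $c\in\P^1(\R)$ for which $X_c$
contains a component of $D$. Note that $\infty\in\Lambda$.
\end{lab}

\begin{lab}\label{coord}
Fix $c\in\P^1(\R)$. Put $t=p-c$, or $t=1/p$ if $c=\infty$, and let $n$
be an even common multiple of the numbers $m_E$. Let $A$ be the ring
of all fractions $f/\varphi(p)$ with $f\in\R[x,y]$ and
$0\ne\varphi(p)\in\R[p]$. For $c\ne\infty$, let $A_c$ be the subring
of those with $\varphi(c)\ne0$. Equivalently, $g\in A$ lies in $A_c$
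if and only if $v_E(g)\ge0$ for all affine components $E$ of $X_c$.

At a real point $z$ of a component $E$ of $X_c$ there are real
analytic coordinates $(a,b)$ such that $E=\{a=0\}$, the curve
$D\cup X_c$ is $\{a=0\}$ or $\{ab=0\}$, and $t=\pm a^\alpha b^\beta$.
Here $\alpha=m_E$, and $\beta=0$ unless $\{b=0\}$ is a component of
$X_c$. The divisor of $dx\wedge dy$ is supported on $D$. Therefore
\begin{equation}\label{local}
H=u\,a^ib^j\,(\alpha b\,\partial_b-\beta a\,\partial_a)
\end{equation}
with an analytic unit $u$ and integers $i,j$, where $j=-1$ if $z$ is
not a corner. The exponent $i$ depends only on $E$, and we denote it
by $d_E$. For real affine $E$ we have $m_E=1$ and $d_E=0$.
\end{lab}

\begin{lab}
Let $E$ be a real component of $X_c$. Every connected component of
$E(\R)$ contains a corner, since otherwise there would be compact
leaves near it. So the corners divide $E(\R)$ into finitely many open
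\emph{arcs}. A \emph{bank} of $E$ is an arc together with one of its
two sides in $X(\R)$. On that side $t$ has constant sign, and by
\eqref{local} the direction of $H$ induces an orientation of the bank.
Each bank thus has an initial and a terminal end. Derivatives along a
bank refer to this orientation.

Let $\kappa\in\frac1n\Z$, and let $g\in A$ satisfy
$v_E(g)\ge\kappa m_E$. Then $g/|t|^\kappa$ has a limit $\tilde g$ on
each bank of $E$, the \emph{leading term} of $g$ at level $\kappa$. It
is zero if $v_E(g)>\kappa m_E$.
\end{lab}

\begin{lem}\label{lead}
In this situation the following hold.
\begin{itemize}
\item[(a)]
If $g^nt^{-n\kappa}$ is constant on $E$, then $\tilde g$ is constant
on every bank of $E$. Otherwise it is constant on none.
\item[(b)]
Suppose that $Hg>0$ off $X_c$ near almost all points of $E(\R)$. Then
$\tilde g$ is non-decreasing on every bank, and if it is not constant,
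then $\kappa m_E+d_E\in2\Z$.
\item[(c)]
Suppose that $\kappa m_E+d_E\in2\Z$. Then the derivative of $\tilde g$
has the same sign on the two banks of an arc. Near a point where this
sign is positive, $Hg$ is bounded below, off $X_c$, by a positive
multiple of $|t|^{\kappa+d_E/m_E}$.
\end{itemize}
\end{lem}

\begin{proof}
On each bank, $\tilde g^{\,n}$ agrees up to sign with the restriction
of $g^nt^{-n\kappa}$ to the irreducible curve $E$. This gives (a). For
the rest we may assume that $k=\kappa m_E$ is an integer, and we write
$g=a^k\gamma(a,b)$ near a point of an arc. Then
$\tilde g=\sgn(a)^k\gamma(0,b)$, the bank is oriented by
$\sgn(ua^i)\,\partial_b$, and $Hg=\alpha u\,a^{i+k}\partial_b\gamma$.
Both (b) and (c) follow.
\end{proof}

\section{Bounded functions near a fibre}

In this section $c\in\P^1(\R)$ is fixed. Let $\cO$ be the local ring
of $\P^1$ at $c$, and let $\cX=X\times_{\P^1}\Spec\cO$.

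\begin{lab}\label{polar}
Let $Z$ be a set of components of $X_c$, possibly empty. A component
$E\notin Z$ is \emph{polar} if it is joined to $\Dh$ by a chain of
components of $X_c$ that do not belong to $Z$. Let $P$ be the union of
$\Dh$ and the polar components. We put
$$U=\cX\setminus P,\qquad Y=(X_c)_{\mathrm{red}}\setminus P.$$
The generic fibre of $U$ is $\Spec A$. A component of $X_c$ that meets
$P$ is either polar or belongs to $Z$.
\end{lab}

Part (a) of the next result is a version, over the local base $\cO$,
of the description of bounded polynomials in \cite{PS}, Thm.~3.8.

\begin{prop}\label{bounded}
Let $Z$ be a set of components of $X_c$.
\begin{itemize}
\item[(a)]
We have $\cO(U)=\{g\in A\colon v_E(g)\ge0\text{ for all }E\in Z\}$.
The scheme $W=\Spec\cO(U)$ is of finite type over $\cO$. The morphism
$U\to W$ is proper, contracts the components of $X_c$ that are
disjoint from $P$, and is an isomorphism elsewhere.
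\item[(b)]
Let $\Phi$ be a finite set of real points of $P\cap X_c$. There is
$r\in\cO(U)$ with the following properties. On a neighbourhood of
$X_c(\R)$ in $X(\R)$, the function $1/r$ is regular, takes values in
$[0,1]$, and vanishes exactly on $P$. Near each $z\in\Phi$ we have
\begin{equation}\label{radial}
Hr/r=(\text{unit})\cdot\mu,
\end{equation}
where $\mu=a^ib^j$ if $z$ is a corner, and $\mu=a^i$ if it is not.
\end{itemize}
\end{prop}

\begin{proof}
Put $P_0=\Dh$, and let $P_k$ be the sum of the polar components at
distance $k$ from $\Dh$ in the intersection graph. For small rational
$\varepsilon>0$, the divisor $\sum_k\varepsilon^kP_k$ has positive
degree on every polar component. Perturbing its coefficients and
clearing denominators, we get an effective divisor $L$ with support
$P$ that has the same property, and whose multiplicities along any two
polar components are not proportional to the multiplicities of these
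components in $X_c$.

The restriction of $\cO(L)$ to $L$ is ample over $\cO$. We now repeat
a classical argument (compare \cite{Ha}, Thm.\ III.4.2). For large $k$
we have $H^1(L,\cO(kL)|_L)=0$, so the maps
$H^1(\cX,\cO((k-1)L))\to H^1(\cX,\cO(kL))$ are surjective. These
modules are noetherian, so the maps are eventually bijective. Then
every section of $\cO(kL)|_L$ extends to $\cX$. After replacing $L$ by
a multiple, we may assume that $\cO(L)$ is generated by global
sections $s_0=1,s_1,\dots,s_e$ which embed each polar component.

(a) These sections define a morphism $\cX\to\P^e_\cO$ for which $U$ is
the preimage of $\A^e_\cO$. Hence $U$ is proper over $\A^e_\cO$, and
Stein factorization gives the assertions about $U\to W$. The scheme
$W$ is normal, and the prime divisors in its special fibre come from
members of $Z$. This gives the description of $\cO(U)$.

(b) Put $r=\sum_\nu\lambda_\nu s_\nu^2$ with real numbers
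$\lambda_\nu\ge1$. Near a real point of $X_c$ we have
$r=\gamma\,a^{-2l}b^{-2l'}$, where $\gamma$ is a positive unit and $l$,
$l'$ are the multiplicities in $L$ of the two axes. At a corner,
\eqref{local} shows that \eqref{radial} holds if $\alpha l'\ne\beta l$.
This is true at every corner in $P$. It is clear when one axis lies in
$\Dh$, or when only one axis is polar, and otherwise it holds by the
choice of $L$. At a point $z\in\Phi$ that is not a corner, we need
$\partial_b\gamma(z)\ne0$. Since the sections embed the component
through $z$, there is a section $a^{-l}\gamma_1$ with
$\gamma_1(z)\,\partial_b\gamma_1(z)\ne0$. We include one such section
for each $z$ among the $s_\nu$, and choose the $\lambda_\nu$ general.
\end{proof}

Condition \eqref{radial} makes high powers of $r$ convex along $H$, as
in the usual construction of Carleman weights:

\begin{lem}\label{convex}
Let $z\in X_c(\R)$, and let $r$ be a rational function that is
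positive and satisfies \eqref{radial} near $z$. Then there is a
neighbourhood of $z$ on which, off $D\cup X_c$, we have
$H^2(r^N)\ge r^N\mu^2$ for all large $N$.
\end{lem}

\begin{proof}
We have $H^2(r^N)=r^N\bigl(N^2(Hr/r)^2+N\,H(Hr/r)\bigr)$, and
$H(Hr/r)=O(\mu^2)$ by \eqref{local}.
\end{proof}

\section{Ascents and the criterion}

\begin{lab}\label{cover}
Fix $c$ and $Z$ as before. To handle fractional levels, we extend
scalars from $\cX$ to $\C$, adjoin $s$ with $s^n=t$, and normalize. The
result $\cX'$ is finite over $\cX$ and may be disconnected. A prime
will denote reduced preimages in $\cX'$. Let $\Delta$ be the finite
group generated by complex conjugation and the substitutions
$s\mapsto\zeta s$ with $\zeta^n=1$. Then $\cX=\cX'/\Delta$. Over a
non-singular point of $Y$ we have locally $t=a^{m_E}$ with $m_E\mid n$,
so $\cX'$ and $Y'$ are non-singular there.

Let $\kappa\in\frac1n\Z$. A function $f$ on a $\Delta$-stable set of
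complex points of $\cX'$ has \emph{weight} $\kappa$ if
$$f(\bar z)=\overline{f(z)},\qquad f(\zeta z)=\zeta^{-n\kappa}f(z).$$
By Prop.\ \ref{bounded}(a) and normality, $g\mapsto g/s^{n\kappa}$ is a
bijection from
$$\{g\in A\colon v_E(g)\ge\kappa m_E\text{ for all }E\in Z\}$$
onto the space of regular functions of weight $\kappa$ on $U'$.

Put $\omega=\exp(\pi\sqrt{-1}/n)$. We lift real points near $X_c$ to
$\cX'$ by taking $s=|t|^{1/n}$ if $t>0$, and $s=\omega|t|^{1/n}$ if
$t<0$. In the limit, every bank lifts to an arc in $\cX'$, and this arc
has well-defined end points. For $f$ of weight $\kappa$ we define
$\tilde f$, on the lifted bank and at its ends, to be $f$ if $t>0$ and
$\omega^{n\kappa}f$ if $t<0$. The lifted points satisfy $\bar z=z$,
respectively $\bar z=\omega^{-2}z$, so $\tilde f$ is real. For
$f=g/s^{n\kappa}$ we have $\tilde f=\tilde g$.
\end{lab}

\begin{dfn}\label{ascent}
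Let $I\subset Z$ be a non-empty set of real components, each of which
meets $P$. Let $\Gamma\subset Y$ be the union of the singular points
of $Y$, the components of $X_c$ disjoint from $P$, and the real
components of $Y$ that are not in $I$. Thus each end of a bank of a
member of $I$ lies in $P$ or in $\Gamma$.

Let $\kappa\in\frac1n\Z$, and let $\sigma$ be a locally constant
function of weight $\kappa$ on $\Gamma'$. The triple
$(I,\kappa,\sigma)$ is an \emph{ascent} on $Z$ if the following hold for
every $E\in I$:
\begin{itemize}
\item[(1)]
$\kappa m_E+d_E$ is an even integer;
\item[(2)]
for every bank of $E$ that has no end in $P$, the value of
$\tilde\sigma$ at the initial end is smaller than its value at the
terminal end.
\end{itemize}
To \emph{remove} the ascent means to pass from $Z$ to $Z\setminus I$.
\end{dfn}

\begin{rem}\label{finite}
The existence of an ascent is a finite problem. Only $\kappa$ modulo
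$2$ matters. Over a connected component of $\Gamma$, the group $\Delta$
permutes the connected components of $\Gamma'$ transitively. So
$\sigma$ is determined there by a single value, and $|\sigma|$ is
constant. For given $I$ and $\kappa$, condition (2) is therefore a
system of inequalities $\pm x_\mu<\pm x_\nu$. There is one real unknown
for each connected component of $\Gamma$ that contains an end of a
bank, and some of the unknowns may be forced to vanish.

For $\kappa\in\Z$ the cover is not needed. In that case $\sigma$ is a
locally constant function on $\Gamma$, and
$\tilde\sigma=\sgn(t)^\kappa\sigma$. For $\kappa=0$, condition (2) can
be met if and only if the banks in question, viewed as arrows between
connected components of $\Gamma$, form no directed cycle.
\end{rem}

\begin{dfn}
The set $Z$ is \emph{real} if all its members are real. For
$c\in p(\R^2)$, it is \emph{full} if it contains all affine components
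of $X_c$ and its other members are real. An ascent on a full set is
\emph{vanishing} if $I$ contains no affine component and $\sigma=0$
over all points of $\Gamma$ that lie on affine components. It is
\emph{final} if $\kappa=0$ and $I$ contains all real affine components.
\end{dfn}

\begin{thm}\label{main}
Let $p\in\R[x,y]$ have no critical point in $\R^2$, and let $X$ be an
admissible completion. The following conditions are equivalent:
\begin{itemize}
\item[(i)]
$p$ has a Jacobian mate.
\item[(ii)]
For every $c\in\Lambda$, each non-empty real set of components of
$X_c$ has an ascent. If $c\in p(\R^2)$, each full set has an ascent
that is vanishing or final.
\item[(iii)]
For every $c\in\Lambda$, some sequence of removals of ascents leads
from the set of all real components of $X_c$ to the empty set. If
$c\in p(\R^2)$, some sequence of removals of vanishing ascents leads
from the largest full set to a set with a final ascent.
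\end{itemize}
\end{thm}

Since $I$ is never empty, (ii) implies (iii). The implication (iii)
$\Rightarrow$ (i) is proved in the next section. Note that, by the
theorem, the ascents in (iii) can be chosen greedily.

\begin{proof}[Proof of {\rm(i) $\Rightarrow$ (ii)}]
Let $q$ be a mate, and let $Z$ be a non-empty real set or a full set.
We shall modify $q$ inside $A$, preserving the following property. For
each real $E\in Z$ we have $Hq>0$ off $X_c$ near almost all points of
$E(\R)$; in the full case, moreover, $q\in A_c$ and $Hq>0$ on
$p^{-1}(c)$. Put
$$\kappa=\min_{E\in Z}\frac{v_E(q)}{m_E},\qquad f=q/s^{n\kappa},\qquad
w=f^n\in\cO(U),$$
and let $I$ be the set of real $E\in Z$ on which $w$ is not constant.
In the full case, $q$ is regular and non-constant on each real affine
component, so $\kappa\le0$.

Suppose that $I\ne\emptyset$. The members of $I$ meet $P$, since $w$ is
constant on every complete curve in $U$. The function $f$ is constant on
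each irreducible component of $\Gamma'$, so $\sigma=f|_{\Gamma'}$ is
locally constant. By Lemma \ref{lead}, $(I,\kappa,\sigma)$ is an
ascent. In the full case it is final if $\kappa=0$, and vanishing if
$\kappa<0$.

Suppose that $I=\emptyset$. In the full case this forces $\kappa<0$.
Choose a real polynomial $F$ with $F(0)=1$, such that $F(v)=0$ and
$nvF'(v)=1$ for each non-zero constant value $v$ of $w$ on a real
member of $Z$. Put $q_1=qF(w)$. Then
$$Hq_1=\bigl(F(w)+nwF'(w)\bigr)\,Hq,$$
and the first factor equals $1$ on every real $E\in Z$. In the full
case we have $w\in tA_c$, so $q_1\equiv q$ modulo $tA_c$. Hence $q_1$
has the property to be preserved, and $v_E(Hq_1)=v_E(Hq)$ for real
$E\in Z$. Moreover $v_E(q_1)>\kappa m_E$ for all $E\in Z$.

Replacing $q$ by $q_1$ thus increases $\kappa$ by at least $1/n$. This
can happen only finitely often, because $v_E(q)\le v_E(Hq)-d_E$ for real
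$E\in Z$, by \eqref{local}. So we eventually reach the case
$I\ne\emptyset$.
\end{proof}

\section{Existence of mates}

We first show that every ascent comes from a leading term. We then
remove the error terms by induction on $Z$, which gives a mate near one
fibre. Finally we patch over $\P^1(\R)$.

\begin{prop}\label{realize}
Let $(I,\kappa,\sigma)$ be an ascent on $Z$. There is $g\in A$ with
$v_E(g)\ge\kappa m_E$ for all $E\in Z$, such that
$g/s^{n\kappa}=\sigma$ on $\Gamma'$, and such that $\tilde g$ has
positive derivative along every bank of every $E\in I$. The value of
$\tilde g$ at a given point of such a bank can be made to avoid a given
finite set. If the ascent is vanishing, we can have
$v_E(g)>\kappa m_E$ for all affine components $E$.
\end{prop}

\begin{proof}
By Prop.\ \ref{bounded}(a), the morphism $U'\to W'=\Spec\cO(U')$ is
proper with connected fibres, and it is an isomorphism outside the
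complete components of $Y'$. The reduced image $B$ of $Y'$ is the
curve $s=0$ in $W'$. Its normalization $\hat B$ is the disjoint union of
the normalizations of the non-complete components of $Y'$, and $B$ is
non-singular outside the image of $\Gamma'$. Two different points of
$\hat B$ with the same image in $B$ lie over the same connected
component of $\Gamma'$.

Taking $k$ large compared with the conductor of $B$, we obtain the
following. Let $f$ be a regular function on $\hat B$ which equals
$\sigma$ on the components over $\Gamma$, and such that $f-\sigma$
vanishes to order at least $k$ at the remaining points over $\Gamma$.
Then $f$ is regular on $B$. Hence it extends to the affine scheme
$W'$, and the extension equals $\sigma$ on all of $\Gamma'$. If $f$ has
weight $\kappa$, averaging over $\Delta$ gives an extension of weight
$\kappa$, and this is of the form $g/s^{n\kappa}$.

It remains to choose $f$ over each component of $Y$ that is not
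contained in $\Gamma$. Over a non-real component we interpolate the
required jets and average; if the ascent is vanishing, we take $f=0$
there. Over the members of $I$ we use Lemma \ref{curve} below.
\end{proof}

\begin{lem}\label{curve}
Let $E\in I$ and $k\ge1$. On the part of $\hat B$ over $E$ there is a
regular function $f$ of weight $\kappa$ such that $f-\sigma$ vanishes
to order at least $k$ over $\Gamma$, and such that $\tilde f$ has
positive derivative along every bank of $E$. The value of $\tilde f$ at
a given point can be made to avoid a given finite set.
\end{lem}

\begin{proof}
Let $R$ be the coordinate ring of the normalization of the affine
curve $E\setminus P$. Since $\kappa m_E\in\Z$, the regular functions of
weight $\kappa$ over $E$ form an invertible $R$-module $\cM$. At a
corner $z$ of $E$, an element $f$ of $\cM$ is the restriction of
$a^{\kappa m_E}\gamma(b)/s^{n\kappa}$ for a real meromorphic germ
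$\gamma=\gamma_0b^l+\cdots$. We have
$|\tilde f|=|\gamma|\,|b|^{-\kappa\beta}$. By \eqref{local} and
condition (1), the derivative of $\tilde f$ along each bank ending at
$z$ has the sign of
\begin{equation}\label{sign}
u\,b^j\,(b\gamma'-\kappa\beta\gamma).
\end{equation}
We say that $f$ \emph{rises} at $z$ if $l\equiv j\pmod2$ and
$u(z)\gamma_0(l-\kappa\beta)>0$. Then \eqref{sign} is positive near $z$
for $b\ne0$.

Choose a submodule $\cJ\subset\cM$ that agrees with $\cM$ outside
$\Gamma$, whose elements vanish to order at least $k$ over $\Gamma$,
and which has a rising local generator $\eta_z$ at each real point $z$
of $E\cap\Gamma$. Choose $f_0\in\cM$ such that $f_0-\sigma$ vanishes
over $\Gamma$ to higher order than the local generators of $\cJ$. By
\eqref{sign}, if $\varphi$ is a $C^1$ function with $\varphi(z)>0$, then
$\tilde f_0+\varphi\tilde\eta_z$ has positive derivative on a
neighbourhood of $z$. The same neighbourhood works for all functions
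that are $C^1$-close to $\varphi$. The limit of
$\tilde f_0+\varphi\tilde\eta_z$ at $z$ is $\tilde\sigma$.

On each arc select one bank. By condition (2), there is a smooth
function with positive derivative on this bank that equals
$\tilde f_0+\tilde\eta_z$ near each end $z\notin P$. Its value at a
given point can be perturbed at will. In this way we get a smooth
section $\xi$ of the line bundle defined by $\cJ$ on
$E(\R)\setminus P$, equal to $\eta_z$ near each $z\in E(\R)\cap\Gamma$.
By Lemma \ref{lead}(c), $\tilde f_0+\tilde\xi$ has positive derivative
on all banks. By the Weierstrass theorem, $\xi$ is a $C^1$-limit of
elements of $\cJ$ on every compact set. This completes the proof if
$E(\R)\cap P$ is empty.

Otherwise, by Riemann--Roch, there is $\eta\in\cJ$ which rises at each
point of $E(\R)\cap P$ and has a pole of high order there, so that
$|\tilde\eta|\to\infty$. Let $r$ be as in Prop.\ \ref{bounded}(b). Take
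$r_0$ so large that the given point lies in $\{r<r_0\}$, and that on
$\{r\ge r_0\}$ the function $\tilde\eta$ has positive derivative and
the same sign as the derivative of $r$. Let $r_0<r_1<r_2$, and let
$\xi_1\in\cJ$ approximate $\xi$ closely on $\{r\le r_2\}$. We claim that
$$f=f_0+\xi_1+(r/r_1)^N\eta$$
has the required properties for large $N$. On $\{r\le r_0\}$ the last
term tends to zero in the $C^1$ topology, as a section of $\cJ$. On
$\{r\ge r_0\}$ its derivative is at least $(r/r_1)^N$ times that of
$\tilde\eta$, and in particular positive. This settles the range
$r_0\le r\le r_2$. On $\{r\ge r_2\}$ the derivative of
$\tilde f_0+\tilde\xi_1$ is, in absolute value, at most $Cr^C$ times
that of $\tilde\eta$, for some $C$. So the last term dominates there.
\end{proof}

\begin{lab}\label{setup}
Let $T\subset X_c(\R)$ be closed. We say that $Q\in A$ \emph{increases
near} $T$ if $HQ>0$, off $D\cup X_c$, on a neighbourhood of $T$ in
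$X(\R)$. We write $Z(\R)$ for the union of the real loci of the members
of $Z$.

Let $(I,\kappa,\sigma)$ be an ascent on $Z$, let $g$ be as in Prop.\
\ref{realize}, and put $w=g^nt^{-n\kappa}\in\cO(U)$. On $\Gamma$ we
have $w=\sigma^n$. Let $\Psi$ be the monic polynomial whose roots are
$0$ and the finitely many values of $w$ on $\Gamma(\R)$. For $N\ge1$,
let $F_N$ be the polynomial with
$F_N(w)+nwF_N'(w)=\Psi(w)^{2N}$, and put $G_N=gF_N(w)$. Then
\begin{equation}\label{flat}
HG_N=\Psi(w)^{2N}Hg,
\end{equation}
and $F_N(w)$ is divisible by $w^{2N}$.

Given a finite set $\Phi\subset X_c(\R)$, let $\Phi_1$ consist of
$\Phi$, all corners of $X_c$, and the zeros of $\Psi(w)$ on
$I(\R)\setminus P$. This set is again finite. Put
$$T=Z(\R)\cup\Phi,\qquad T_1=(Z\setminus I)(\R)\cup\Phi_1.$$
Then $T\cap P\subset\Phi_1$. Let $r$ be given by Prop.\
\ref{bounded}(b) for the finite set $T\cap P$.
\end{lab}

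\begin{prop}\label{step}
Suppose that $Q\in A$ increases near $T_1$. Choose successively an even
integer $M$, an even integer $M_1>M$, and integers $N$ and $N_1$, each
sufficiently large. Then
$$q=G_N+t^MQ+t^{M_1}H(r^{N_1})$$
increases near $T$.
\end{prop}

\begin{proof}
We work on a small compact neighbourhood $\{|t|\le\varepsilon\}$ of
$X_c(\R)$ in $X(\R)$. All inequalities are meant off $D\cup X_c$. The
function $\rho=|t|/r$ is continuous and vanishes exactly on
$X_c\cup\Dh$, and we may assume $\rho\le\frac12$. Every element of $A$
is bounded near $X_c$ by a power of $1/\rho$. By the \L ojasiewicz
inequality and Lemmas \ref{lead}(c) and \ref{convex}, there is $C>0$
such that
\begin{itemize}
\item
$|Hg|$, $|HQ|$, $(Hr)^2$ and $|H^2r|$ are at most $\rho^{-C}$;
\item
$HQ\ge\rho^C$ near $T_1$;
\item
$Hg\ge|t|^C$ near each point of $T\setminus T_1$;
\item
$H^2(r^{N_1})\ge r^{N_1}\rho^C$ near $T\cap P$, for all large $N_1$.
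\end{itemize}

A real point of $X_c$ outside $\Gamma\cup P$ lies on an arc of a member
of $I$, and $Hg>0$ near such a point. Hence the closure of the set
$\{Hg\le0\}$ meets $X_c$ only inside $\Gamma\cup P$. The function
$\min(1/r,|\Psi(w)|)$, extended by zero on $P$, is continuous and
vanishes at the real points of $\Gamma\cup P$. So by the \L ojasiewicz
inequality there is $\delta>0$ such that, for small $\varepsilon$,
\begin{equation}\label{bad}
Hg\le0\quad\Longrightarrow\quad
r\ge|t|^{-\delta}\ \text{ or }\ |\Psi(w)|\le|t|^\delta.
\end{equation}
We take $M>2C$, $M_1>M+2C$ and $2N\delta>M+2C(1+\delta)$. It suffices
to show that
$$Hq=HG_N+t^MHQ+t^{M_1}H^2(r^{N_1})$$
is positive near each point $z\in T$.

Let $z\notin P$. Then $r$ is bounded near $z$, so $\rho$ is comparable
to $|t|$, and the third term is $O(|t|^{M_1-C})$. If $z\notin T_1$, then
$\Psi(w(z))\ne0$. The first term is then at least a positive multiple of
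$|t|^C$, while the second is $O(|t|^{M-C})$. If $z\in T_1$, the second
term is at least a positive multiple of $|t|^{M+C}$. Wherever the first
term is negative, it is $O(|t|^{2N\delta-C})$, by \eqref{flat} and
\eqref{bad}. In both cases $Hq>0$ near $z$.

Let $z\in P$. The second and third terms are positive near $z$, so we
need only consider points with $Hg\le0$. If $r<|t|^{-\delta}$, then
$\rho>|t|^{1+\delta}$, and \eqref{bad} gives
$$|HG_N|\le|t|^{2N\delta}\rho^{-C}<|t|^M\rho^C\le t^MHQ.$$
If $r\ge|t|^{-\delta}$, then $\rho\ge r^{-1-1/\delta}$. We have
$|HG_N|\le\rho^{-C_N}$ for some $C_N$, and the third term is at least
$r^{N_1}\rho^{M_1+C}$. It dominates as soon as
$N_1>(1+1/\delta)(M_1+C+C_N)$.
\end{proof}

\begin{prop}\label{localmate}
Let $c\in\P^1(\R)$, and assume that the conditions of Theorem
\ref{main}{\rm(iii)} hold for $c$. Then there are a polynomial $q$ and
a neighbourhood $J$ of $c$ such that $Hq>0$ on $p^{-1}(J)$.
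\end{prop}

\begin{proof}
We first claim that, for each set $Z$ in the first sequence of (iii)
and each finite $\Phi$, some element of $A$ increases near
$Z(\R)\cup\Phi$. For $Z=\emptyset$ we have $X_c\subset P$, and we take
$H(r^N)$, by Prop.\ \ref{bounded}(b) and Lemma \ref{convex}. The claim
then follows from Prop.\ \ref{step}, going backwards through the
sequence. So there is $Q_0\in A$ which increases near all of $X_c(\R)$.
If $c\notin p(\R^2)$, we multiply $Q_0$ by the square of its
denominator and are done.

Let $c\in p(\R^2)$. We claim that, for each set $Z$ in the second
sequence and each finite $\Phi$, there is $q\in A_c$ which increases
near $Z(\R)\cup\Phi$ and satisfies $Hq>0$ on $p^{-1}(c)$. Since $Z$ is
full, we have $\cO(U)\subset A_c$, and in particular $r\in A_c$.

Suppose that $Z$ is the last set, with its final ascent. Then
$g\in A_c$, and $Hg>0$ on $p^{-1}(c)$. Apply Prop.\ \ref{step} with
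$Q=Q_0$, taking $M$ so large that $t^MQ_0\in tA_c$. We get $q\in A_c$
which increases near $Z(\R)\cup\Phi$, and
$$Hq=\Psi(g^n)^{2N}Hg\quad\text{on }p^{-1}(c).$$
This function is non-negative and has only finitely many zeros. The
polynomial $\Psi$ depends only on $\sigma$. So for each of these zeros
$z$ we can repeat the construction with a function $g$ for which
$\Psi(g(z)^n)\ne0$, by Prop.\ \ref{realize}. The sum of the finitely
many functions $q$ obtained in this way proves the claim for $Z$.

Now suppose that $Z$ has a vanishing ascent, and that $Q\in A_c$
satisfies the claim for $Z\setminus I$ and $\Phi_1$. By Prop.\
\ref{step}, and because $M$ is even, the function
$$q=t^{-M}G_N+Q+t^{M_1-M}H(r^{N_1})$$
increases near $Z(\R)\cup\Phi$. For every affine component $E$ we have
$v_E(w)\ge1$, hence $v_E(G_N)\ge\kappa m_E+2N$. For large $N$ it follows
that $q\equiv Q$ modulo $tA_c$. So $q\in A_c$, and $Hq=HQ>0$ on
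$p^{-1}(c)$.

This proves the claim. We apply it to the largest full set and multiply
$q$ by the square of its denominator, which does not vanish at $c$.
\end{proof}

\begin{prop}\label{patch}
Suppose that for every $c\in\P^1(\R)$ there are a neighbourhood $J$ of
$c$ and a polynomial $q$ with $Hq>0$ on $p^{-1}(J)$. Then $p$ has a
mate.
\end{prop}

\begin{proof}
The statement does not involve $X$, so we may assume that $X$ dominates
$\P^2$. Choose polynomials $q_1,\dots,q_e$, open intervals
$J_\nu\subset\P^1(\R)$, and compact intervals $K_\nu\subset J_\nu$
covering $\P^1(\R)$, such that $Hq_\nu>0$ on
$p^{-1}(\overline{J_\nu})$. Put $S=\sum_\nu|Hq_\nu|$.

Let $r=1+x^2+y^2$. Every real point of $\Dh$ is a corner with
$\beta=0$, and $r$ satisfies \eqref{radial} there. Near such a point
$\mu^2$ is bounded below by a negative power of $r$, since $r$ has a
pole along every component of $D$, and since $i=0$ if $\{a=0\}$ is
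affine. By Lemma \ref{convex} and compactness, there are an open
semi-algebraic neighbourhood $V$ of $\Dh(\R)$ and a polynomial
$h=H(r^N)$ such that $Hh\ge S$ on $V\cap\R^2$.

Let $\lambda\colon\P^1(\R)\to[0,1]$ be a regular function with zero set
$\Lambda$. We also write $\lambda$ for $\lambda(p)$. Outside $V$, all
real points of $D$ lie in $\{\lambda=0\}$. Hence, by the
\L ojasiewicz inequality, there is an integer $C$ such that
$$\lambda^C(S+|Hh|)\le C\ \text{ on }\R^2\setminus V,\qquad
\lambda^C\le C\,Hq_\nu\ \text{ on }p^{-1}(\overline{J_\nu})\setminus V.$$
Put $\varepsilon=1/(2C^2)$. Distinguishing between points inside and
outside $V$, we find that
$$k_\nu:=Hq_\nu+\varepsilon\lambda^{2C}Hh\quad\text{satisfies}\quad
k_\nu>0\ \text{ and }\ k_\nu\ge\varepsilon\lambda^{2C}S$$
on $p^{-1}(\overline{J_\nu})$.

By Weierstrass approximation with interpolation, there is a regular
function on $\P^1(\R)$ that exceeds $1$ on $K_\nu$, has absolute value
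less than $1$ outside $J_\nu$, and vanishes on $\Lambda\setminus J_\nu$.
A high even power $\psi_\nu$ of it satisfies $\psi_\nu\ge1$ on $K_\nu$
and $\psi_\nu\le\frac\varepsilon2\lambda^{2C}$ outside $J_\nu$. Put
$$q=\sum_\nu\psi_\nu(p)\,q_\nu+\varepsilon\lambda^{2C}h.$$
On $p^{-1}(K_\nu)$ we get
$Hq\ge k_\nu-\frac\varepsilon2\lambda^{2C}S\ge\frac12k_\nu>0$. The
denominator of $q$ is a polynomial in $p$ without real roots.
Multiplying $q$ by its square gives a mate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iii) $\Rightarrow$ (i)}]
Let $c\notin\Lambda$. Then all components of $X_c$ are affine, and all
corners lie on $\Dh$. If the set $I$ of real components is not empty,
then $(I,0,0)$ is an ascent on $I$, and a final ascent on the only full
set. So the conditions of (iii) hold for all $c\in\P^1(\R)$. Now apply
Propositions \ref{localmate} and \ref{patch}.
\end{proof}

\section{Decidability and examples}

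\begin{cor}\label{decide}
There is an algorithm which, given a polynomial $p(x,y)$ with real
algebraic coefficients, decides whether $p$ has a Jacobian mate. It
therefore also decides whether $p$ is a component of a non-injective
polynomial local diffeomorphism of $\R^2$.
\end{cor}

\begin{proof}
Quantifier elimination decides whether $p$ has a critical point in
$\R^2$, and whether it has a disconnected level curve \cite{BPR}.
Assume that there is no critical point. We compute an admissible
completion by successive blowing-ups, together with $\Lambda$ and the
numbers $m_E$, $d_E$. For $c\in\Lambda$ we compute the cover $\cX'$
over an affine neighbourhood of $c$, using a normalization algorithm
\cite{dJ}. Primary decomposition gives the components of its special
fibre, their intersection points and the action of $\Delta$. The banks
and the ends of their lifts are semi-algebraic, and are found by
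cylindrical algebraic decomposition. By Remark \ref{finite}, condition
(ii) of Theorem \ref{main} then amounts to the solvability of finitely
many finite systems of linear equations and inequalities.
\end{proof}

Ascents with $\sigma=0$ already give a useful existence theorem:

\begin{cor}\label{peel}
Suppose that for each $c\in\Lambda$ the real components of $X_c$ can be
ordered, with the affine ones first, in such a way that every arc of
each component has an end on $\Dh$ or on an earlier component. Then $p$
has a mate.
\end{cor}

\begin{proof}
Let $E_1,\dots,E_e$ be the ordering. For $Z=\{E_\nu,\dots,E_e\}$ the
earlier components are polar, so every bank of $E_\nu$ has an end in
$P$. Hence $(\{E_\nu\},d_{E_\nu}/m_{E_\nu},0)$ is an ascent on $Z$. Two
affine components do not meet in a real point. So every arc of a real
affine component has an end on $\Dh$, and these components, with
$\kappa=0$ and $\sigma=0$, form a final ascent on the largest full set.
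Thus Theorem \ref{main}(iii) holds.
\end{proof}

\begin{examples}
We check the criterion on the two best known cases.

1.\ Pinchuk's polynomial \cite{Pi} is $p=f+h$, where
$$\tau=xy-1,\qquad h=\tau(x\tau+1),\qquad f=(x\tau+1)^2(\tau^2+y).$$
With $k=f-h^2-h=(x\tau+1)(\tau^2+y)$ we have $x=(h+1)f/k^2$,
$\tau=hk/f$ and $y=k^2/f-\tau^2$. So $(p,h)$ maps $\{f\ne0\}$
isomorphically onto the complement of the curves $p=h$ and $p=h^2+2h$.
Let $X$ be obtained from $\P^1\times\P^1$, with coordinates $(p,h)$, by
blowing up twice over each of the points $(0,0)$, $(-1,-1)$ and
$(\infty,\infty)$. The second centre lies on the curve $p=h$ in the
first case, and on the curve $p=h^2+2h$ in the other two. The formulas
above identify the curves $x\tau+1=0$ and $\tau^2+y=0$ with open
subsets of exceptional curves, on which $f/h^2$ and $f/(h+1)$ are
coordinates. Then $X$ is an admissible completion,
$\Lambda=\{0,-1,\infty\}$, and $\Dh$ consists of the two curves just
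mentioned and $h=\infty$.

Each of the three special fibres is a chain of three real rational
curves, and the middle one has a corner on $\Dh$. For $c=0$ and $c=-1$
the outer curves are the affine components, and both have a corner on
$\Dh$. We put them first. For $c=\infty$ one outer curve has a corner on
$\Dh$, and we order the chain starting from it. So $p$ has a mate by
Cor.\ \ref{peel}.

2.\ Let $p=x+x^2y$ and $c=0$. Choose $X$ to contain the chart with
coordinates $a=1/y$ and $b=xy$, in which $p=ab(1+b)$. Let $Z$ consist of
$E=\{a=0\}$ and the two affine components $\{b=0\}$ and $\{b=-1\}$. The
line $\{b=0\}$ is disjoint from $P$, so $Z$ has no final ascent. A
vanishing ascent would have $I=\{E\}$, and $\tilde\sigma=0$ at both ends
of the arc $-1<b<0$. So $p$ has no mate, as was shown in \cite{BS}.
\end{examples}

The obstructions in \cite{BS}, \cite{BO}, \cite{Gw} and \cite{BFGO}
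arise from disconnected level curves. The first half of condition (ii)
in Theorem \ref{main} is of a different nature, and it can fail at
$c=\infty$. The following example shows this, and can be verified
directly.

\begin{prop}\label{parity}
The polynomial $p=y+x^4+x^4y^2(y-x^2)^2$ has no critical point in
$\R^2$, and all its level curves are connected. Every polynomial $q$
that satisfies $Hq\ge0$ wherever $p$ is large lies in $\R[p]$. In
particular, $p$ has no Jacobian mate.
\end{prop}

\begin{proof}
On $x=0$ we have $p_y=1$. For $x\ne0$ we use the coordinates $\xi=x^2$
and $\theta=y/x^2$, in which
$$p=\theta\xi+\xi^2+R(\theta)\xi^6,\qquad
R(\theta)=\theta^2(\theta-1)^2.$$
For $\theta\ge0$ we have $p_\xi>0$. For $\theta<0$ we have
$\theta R'\le4R$, so
$\xi p_\xi-\theta p_\theta=2\xi^2+(6R-\theta R')\xi^6>0$. Hence there is
no critical point.

The level curve $p=c$ is given by $x^4(1+y^2(y-x^2)^2)=c-y$. Its
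intersection with any half-plane $y\ge y_0$ is compact. For each
$y<\min(0,c)$ it has exactly two points, since the left side is
increasing in $x^2$. So the curve has exactly two ends, and it consists
of a single leaf.

For $c>0$ and $\theta\in\R$ there is exactly one $\xi>0$ with $p=c$,
because $p$ is convex in $\xi$ and vanishes at $\xi=0$. So each of the
two halves $\pm x>0$ of the level curve is an arc parametrized by
$\theta$. The reflection $x\mapsto-x$ preserves $p$ and $\theta$ and
reverses $H$. Therefore $\theta$ increases along $H$ on one half and
decreases on the other.

Give $x$ and $y$ the weights $1$ and $2$. Suppose that there is
$q\notin\R[p]$ with $Hq\ge0$ for large $p$, and choose $q$ of least
weighted degree $k$. Its leading form is $x^k\gamma(\theta)$ with a
polynomial $\gamma\ne0$. For fixed $\theta\ne0,1$ and $c\to\infty$, the
values of $c^{-k/12}q$ on the two halves tend to
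$(\pm1)^k\varphi(\theta)$, where
$$\varphi(\theta)=\gamma(\theta)\,|\theta(\theta-1)|^{-k/6}.$$
Hence $\varphi$ is monotone on $\R\setminus\{0,1\}$, and $(-1)^k\varphi$
is monotone in the opposite sense.

If $k$ is even, then $\varphi$ is a non-zero constant. Since $\gamma$ is
a polynomial, $12$ divides $k$, and $q-\varphi\,p^{k/12}$ contradicts the
minimality of $k$. If $k$ is odd, then $k/6\notin\Z$, so $|\varphi|$
tends to $0$ or to $\infty$ at each of the points $0$ and $1$. By
monotonicity both limits are $0$. Then $\varphi$ vanishes on the
interval $(0,1)$, which contradicts $\gamma\ne0$.
\end{proof}

\end{document}
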